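\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
\textbf{KAM theorem by Induction on the Lindstedt Series}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{center}
{\footnotesize ABSTRACT

\vspace{0.3cm}
\parbox[c]{300pt}{The $n$th coefficient of the Lindstedt series can be
written exactly in terms of the coefficients of order at most $n/2$, at
the price of two small denominators. This formula and one induction on
$n$ give a short, self-contained proof of the analytic KAM theorem for
$\ddot\theta=-\lambda\partial v(\theta)$.}}
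\end{center}
\vspace{0.4cm}

\section{Introduction}

The Hamiltonian $\frac12 I^2$, with $(I,\theta)\in\R^d\times\T^d$, is
integrable: each torus $I=\omega$ is invariant and carries the linear
flow of frequency $\omega$. According to the KAM theorem
\cite{kol,ar,mos}, a torus with Diophantine frequency is only deformed
when a small potential $\lambda v(\theta)$ is added. For analytic $v$ the
deformation is analytic in $\lambda$ \cite{mos67}, and its Taylor
expansion is called the Lindstedt series.

The recursion defining this series produces new small denominators at
every order, so that it leads at first to factorial bounds only. Eliasson
\cite{eli}, followed by Gallavotti \cite{gal} and by Chierchia and
Falcolini \cite{cf}, obtained convergence by expanding the coefficients
in trees and exhibiting cancellations among them. Bricmont, Gaw\k{e}dzki
and Kupiainen \cite{bgk} replaced the trees by a renormalization group
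iteration, and De Simone and Kupiainen \cite{dk} turned the latter into a
fixed point problem for the Polchinski equation. Other alternatives to
the classical proofs are the slowly convergent scheme of R\"ussmann and
P\"oschel \cite{rus,pos}, the rational approximations of Bounemoura and
Fischler \cite{bf} and, in finite smoothness, the fixed point argument of
Alazard and Shao \cite{as}, which rests on paradifferential calculus.

For the present problem, the most economical earlier proof known to us is
the Newton method in configuration space, developed by Moser
\cite{mos88}, Salamon and Zehnder \cite{sz}, Celletti and Chierchia
\cite{cc}, and Levi and Moser \cite{lm}. There one factorizes the
equation linearized at an approximate solution, up to a defect, and
bounds the inverse of the factorized operator. One must then estimate how
far the approximate torus is from being Lagrangian, the defect of the
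factorization and the Taylor remainder, and finally prove that the
iteration converges.

In this paper we prove the theorem of \cite{dk} keeping, of these
estimates, only the bound on the inverse. Two observations make this
possible.

First, the Lindstedt series is an \emph{exact} solution in the ring of
formal power series. At this solution the factorization has no defect,
and the Taylor remainder can be discarded by counting powers of
$\lambda$. The result is a formula for the $n$th coefficient in terms of
those of order at most $n/2$.

Second, this formula can be estimated directly. We measure the $n$th
coefficient on a complex domain enlarged by a margin proportional to
$1/\sqrt n$. The coefficients on which it depends then have a margin at
least $\sqrt2$ times as large. The difference yields a factor
$e^{-c\sqrt n}$, whereas the two small denominators cost a power of $n$.

The ingredients have a history. The formal solvability in Section 3.1 goes
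back to Poincar\'e \cite{poi}, and the identities \eqref{lag} and
\eqref{fact} are those of \cite{mos88,sz,cc,lm}. Proposition \ref{half}
amounts to one Newton step for formal series. That such a step doubles
the number of correct Lindstedt coefficients is used by Calleja, Celletti
and de la Llave \cite{ccl}, and by Bustamante and de la Llave \cite{bl},
who deduce Gevrey bounds in a dissipative problem from a KAM iteration
with error estimates. These two papers are the closest to ours. Paying
for small denominators with a high order of vanishing is familiar from
Bruno's work on linearization \cite{bru}; see also \cite{ber,gs}. The
splitting at $n/2$ is a power series analogue of the paralinearization in
\cite{as}, and the gain from a square root weight resembles the Gevrey
estimates of \cite{bmm}. Our contribution is to combine the exact formula
with this weight, so that no error term has to be estimated. None of the
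cited results is used in the proof.

\section{The Lindstedt Equation}

Let $\T=\R/2\pi\Z$, let $v:\T^d\to\R$ be real analytic, and let
$\omega\in\R^d$. Put $D=\omega\cdot\partial$. Given $X:\T^d\to\R^d$, the
curve $\theta(t)=\omega t+X(\omega t)$ satisfies
$\ddot\theta=-\lambda\partial v(\theta)$ provided that
\begin{equation}\label{main}
D^2X+U(X)=0,\qquad U(X)(\theta)=\lambda(\partial v)(\theta+X(\theta)).
\end{equation}
This equation is invariant under the translations
\begin{equation}\label{transl}
(\tau_\beta X)(\theta)=X(\theta+\beta)+\beta,\qquad\beta\in\R^d.
\end{equation}
Throughout, $|\cdot|$ is the Euclidean norm of a vector or the
corresponding operator norm of a matrix. We assume that $\omega$ is
Diophantine, that is, there are $a,\nu>0$ with
\begin{equation}\label{dio}
|\omega\cdot q|\ge a|q|^{-\nu},\qquad q\in\Z^d\setminus\{0\}.
\end{equation}
Write $F(\theta)=\sum_q\hat F(q)e^{iq\cdot\theta}$ and $\av F=\hat F(0)$.
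Let $D^{-1}$ be the operator that removes the average and divides
$\hat F(q)$ by $i\omega\cdot q$ for $q\neq0$. By \eqref{dio} it maps real
analytic functions to real analytic functions, and
$$
DD^{-1}F=D^{-1}DF=F-\av F .
$$

By a \emph{series} we mean a formal power series
$F=\sum_{k\ge0}\lambda^kF_k$ whose coefficients are analytic functions on
$\T^d$ with scalar, vector or matrix values. We write $F=O(\lambda^m)$ if
$F_k=0$ for $k<m$. The operations $\partial$, $D^{\pm1}$ and $\av\cdot$
act on each coefficient. A matrix series $1+O(\lambda)$ is inverted by
the Neumann series. If $X=O(\lambda)$, expressions such as $v(\theta+X)$
and $U(X)$ are defined by Taylor expansion at $\theta$, and they obey the
usual rules of calculus.

Because of the factor $\lambda$ in $U$, the $n$th coefficient of $U(X)$
involves only $X_1,\dots,X_{n-1}$. Hence there is exactly one series with
\begin{equation}\label{lind}
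X=-D^{-2}U(X),\qquad X_0=0.
\end{equation}
This is the Lindstedt series. Its coefficients are real and have zero
average. We shall see that it converges, and obtain

\begin{theorem}\label{thm}
Suppose that $v$ is real analytic and $\omega$ satisfies \eqref{dio}. For
$\lambda$ in a neighbourhood of $0$, equation \eqref{main} has a solution
that is real analytic in $(\lambda,\theta)$. Any other such solution is
obtained from it by a translation \eqref{transl}, with $\beta$ depending
on $\lambda$.
\end{theorem}

\section{Identities}

From now on $X$ is the Lindstedt series. Everything in this section is an
identity between series, so no question of convergence arises. Let
$\partial X$ be the matrix with columns $\partial_jX$, and put
$$
M=1+\partial X,\qquad Q=\lambda(\partial^2v)(\theta+X),\qquad L=D^2+Q .
$$

\subsection{The formal torus}

By \eqref{lind}, $D^2X+U(X)=\mu$, where $\mu=\av{U(X)}$ does not depend
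on $\theta$. Let $\ell=\frac12DX\cdot DX-\lambda v(\theta+X)$. The chain
rule gives
\begin{equation}\label{grad}
D(M^TDX)=(DM)^TDX-M^TU(X)+M^T\mu=\partial\ell+M^T\mu .
\end{equation}
Since $\av M=1$, averaging \eqref{grad} shows that $\mu=0$. Thus
\emph{$X$ solves \eqref{main} as a series.}

Applying $D^{-1}$ to \eqref{grad} we now get
$M^TDX=\partial D^{-1}\ell+\av{M^TDX}$. The derivative $\partial_j$ of
the $i$th component of this identity reads
$$
(M^TDM)_{ij}+(\partial_i\partial_jX)\cdot DX=\partial_i\partial_jD^{-1}\ell .
$$
Therefore $M^TDM$ is symmetric (the formal torus is Lagrangian), and so
\begin{equation}\label{lag}
D(M^TM)=2M^TDM .
\end{equation}

\subsection{The linearized equation}

Differentiating \eqref{main} in $\theta$ gives $LM=0$. For a vector
series $Y$ we thus have $L(MY)=2(DM)DY+MD^2Y$, and by \eqref{lag}
\begin{equation}\label{fact}
M^TL(MY)=D(M^TM\,DY).
\end{equation}
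So $L$ is inverted by two integrations. To keep track of their constants,
define for a matrix series $A=1+O(\lambda)$ the operators
\begin{equation}\label{K}
K_AF=A\big(D^{-1}F-\av A^{-1}\av{AD^{-1}F}\big),\qquad
\Gamma_AF=K_AK_{(A^TA)^{-1}}(A^TF).
\end{equation}
Then
\begin{equation}\label{int}
W=K_AD(A^{-1}W)\qquad\text{if }\av W=0 .
\end{equation}
Indeed, with $F=D(A^{-1}W)$ we have $W=A(D^{-1}F+c)$ for some $c$
independent of $\theta$, and $\av W=0$ forces
$c=-\av A^{-1}\av{AD^{-1}F}$.

Let $\av Z=0$ and $Y=M^{-1}Z$. Using \eqref{int} for $W=Z$ and for $W=DY$,
together with \eqref{fact}, we find $Z=K_MDY$ and
$DY=K_{(M^TM)^{-1}}(M^TLZ)$. Hence
\begin{equation}\label{inv}
Z=\Gamma_MLZ\qquad\text{if }\av Z=0 .
\end{equation}

\subsection{From order $n/2$ to order $n$}

\begin{proposition}\label{half}
Let $n\ge1$, $P=\sum_{k\le n/2}\lambda^kX_k$ and $N=1+\partial P$. Let
$E$ be the series $U(P)$ with its terms of order $\le n/2$ deleted. Then
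\begin{equation}\label{formula}
X_n=-(\Gamma_NE)_n .
\end{equation}
\end{proposition}

\begin{proof}
Let $m=\lfloor n/2\rfloor+1$, so that $m\le n<2m$. The series $Z=X-P$ is
$O(\lambda^m)$ and has zero average. By Taylor's formula
$U(P)=U(X)-QZ+O(\lambda^{2m})$, and so by \eqref{main}
$$
D^2P+U(P)=-LZ+O(\lambda^{2m}).
$$
The right side is $O(\lambda^m)$, and $D^2P$ has no terms of order
$\ge m$. Hence the left side equals $E$. As $\Gamma_M$ commutes with
multiplication by $\lambda$, \eqref{inv} gives
$$
Z=-\Gamma_ME+O(\lambda^{2m}).
$$
Now $M=N+O(\lambda^m)$, and every operation in \eqref{K} respects
congruence modulo $\lambda^m$. Thus $(\Gamma_M-\Gamma_N)F=O(\lambda^m)$
for every vector series $F$. Taking $F=\lambda^{-m}E$ we get
$\Gamma_ME=\Gamma_NE+O(\lambda^{2m})$. Since $n<2m$ and $Z_n=X_n$,
\eqref{formula} follows.
\end{proof}

\section{Estimates}

Since $v$ is analytic, we can fix $0<b\le\frac18$ such that
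$$
B=\sum_q|q|\,|\hat v(q)|\,e^{4b|q|}<\infty .
$$
Let $\rho>0$, to be chosen below. For a series $F$ and $s\ge0$ put
\begin{equation}\label{norm}
\|F\|_s=\sum_{k\ge0}\sum_{q\in\Z^d}\rho^ke^{s(k+|q|)}|\hat F_k(q)|
\in[0,\infty].
\end{equation}
Note that $s$ enlarges the disc in $\lambda$ as well as the strip in
$\theta$. The norm is nondecreasing in $s$ and satisfies
$\|FG\|_s\le\|F\|_s\|G\|_s$. It does not increase when we transpose,
average or delete terms.

We write $C$ for constants depending only on $a,\nu,b$. For a vector
series $F$ and $\delta>0$, \eqref{dio} and the inequality
$x^pe^{-\delta x}\le(p/\delta)^p$, valid for $x,p>0$, give
\begin{equation}\label{loss}
\|D^{-1}F\|_s\le C\delta^{-\nu}\|F\|_{s+\delta},\qquad
\|\partial F\|_s\le\delta^{-1}\|F\|_{s+\delta}.
\end{equation}
On the other hand, for any series we gain by extracting a single order:
\begin{equation}\label{gain}
\|\lambda^nF_n\|_s\le e^{-n\delta}\|F\|_{s+\delta}.
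\end{equation}

\begin{proposition}\label{bound}
Let $s_n=b(1+1/\sqrt n)$ and
$\varepsilon_n=\|\lambda^n\partial X_n\|_{s_n}$. If $\rho$ is small
enough, then $\sum_{n\ge1}\varepsilon_n\le b$.
\end{proposition}

\begin{proof}
We show that, with a constant $C$ independent of $n$ and $\rho$,
\begin{equation}\label{step}
\sum_{1\le k\le n/2}\varepsilon_k\le b\qquad\Longrightarrow\qquad
\varepsilon_n\le CB\rho\,n^{\nu+1/2}e^{-b\sqrt n/10}.
\end{equation}
This suffices. The bounds on the right are summable in $n$, and we take
$\rho$ so small that their sum is at most $b$. They then hold for all $n$
by induction, the sum on the left being empty for $n=1$.

So fix $n$, assume the left side of \eqref{step}, and let $P,N,E$ be as
in Proposition \ref{half}. Put
$$
\delta=\frac{b}{10\sqrt n},\qquad
s=s_n+4\delta=b\Big(1+\frac{1.4}{\sqrt n}\Big)\le3b .
$$
Because $1.4<\sqrt2$, we have $s\le s_k$ for $1\le k\le n/2$. Since also
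$\av P=0$,
\begin{equation}\label{P}
\|P\|_s\le\|\partial P\|_s\le\sum_{1\le k\le n/2}\varepsilon_k\le b\le\tfrac18 .
\end{equation}
Order by order in $\lambda$ we have
$U(P)=\lambda\sum_qiq\,\hat v(q)e^{iq\cdot\theta}e^{iq\cdot P}$, and
$\|e^{iq\cdot P}\|_s\le e^{b|q|}$ by \eqref{P}. Therefore
\begin{equation}\label{E}
\|N^TE\|_s\le\tfrac98\|U(P)\|_s\le\tfrac98\rho e^sB\le2B\rho .
\end{equation}

By \eqref{P}, $\|N-1\|_s\le\frac18$ and
$\|N^TN-1\|_s\le\frac28+\frac1{64}<\frac13$. Using the Neumann series we
see that both $A=N$ and $A=(N^TN)^{-1}$ satisfy $\|A-1\|_s\le\frac12$,
whence $\|A\|_s\le\frac32$ and $\|\av A^{-1}\|_s\le2$. For these two
matrices and $0\le t\le s$, \eqref{K} and \eqref{loss} give
\begin{equation}\label{Kb}
\|K_AF\|_t\le6\|D^{-1}F\|_t\le C\delta^{-\nu}\|F\|_{t+\delta}.
\end{equation}
Starting from \eqref{formula}, we now spend one $\delta$ on \eqref{gain},
one on the derivative and two on \eqref{Kb}:
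$$
\varepsilon_n\le e^{-n\delta}\|\partial\Gamma_NE\|_{s-3\delta}
\le e^{-n\delta}\delta^{-1}\|\Gamma_NE\|_{s-2\delta}
\le Ce^{-n\delta}\delta^{-2\nu-1}\|N^TE\|_s .
$$
Inserting \eqref{E} and the value of $\delta$ gives \eqref{step}.
\end{proof}

\section{The solution}

It remains to deduce Theorem \ref{thm}. Since $s_n\ge b$ and $\av X=0$,
Proposition \ref{bound} gives $\|X\|_b\le\|\partial X\|_b\le b$. Hence
the Lindstedt series converges absolutely and uniformly on the complex
domain
$$
|\lambda|<\rho,\qquad|\mathrm{Im}\,\theta|<b .
$$
Its sum $X$ is holomorphic there, is real for real arguments, and
satisfies $|X|\le b$. As $B<\infty$, the function $v$ is holomorphic for
$|\mathrm{Im}\,\theta|<4b$, so $D^2X+U(X)$ is holomorphic on the above
domain. By Section 3.1 all its Taylor coefficients in $\lambda$ vanish.
Thus $X$ solves \eqref{main}.

For uniqueness, let $X'$ be any solution that is real analytic in
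$(\lambda,\theta)\in J\times\T^d$, where $J$ is an open interval
containing $0$. Put $\beta(\lambda)=-\av{X'}$ and $Y=\tau_\beta X'$. Then
$Y$ is again a real analytic solution, and $\av Y=0$. Applying $D^{-2}$
to \eqref{main} gives $Y=-D^{-2}U(Y)$; in particular $Y=0$ at
$\lambda=0$. The Taylor series of $Y$ in $\lambda$ therefore satisfies
\eqref{lind} and is the Lindstedt series. By analyticity $Y=X$, that is
$X'=\tau_{-\beta}X$, for all $\lambda\in J$ with $|\lambda|<\rho$. This
completes the proof. \qed

\end{document}
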